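\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Kor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\KMW}{\mathbf{K}^{MW}}
\newcommand{\kb}{\overline{\kappa}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}

\title{Koras-Russell threefolds:\\ $\A^1$-contractibility and principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a Koras-Russell threefold is $\A^1$-contractible if and only if its logarithmic Kodaira dimension is $-\infty$, and we list all cases in which this happens. For the threefold $\{x+x^dy^m+z^a+t^b=0\}$ the condition reads $\frac1a+\frac1b+\frac1{\min(d,m)}>1$. We also prove that over every Koras-Russell threefold, $\A^1$-contractible or not, all principal bundles under all linear algebraic groups are trivial.
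\end{abstract}

\tableofcontents

\section{Introduction}

In their work on the linearization of $\Gm$-actions on $\A^3_{\C}$, M. Koras and P. Russell found a family of smooth affine threefolds with hyperbolic $\Gm$-actions which are topologically contractible, yet different from $\A^3_{\C}$ (cf. \cite{KR}, \cite{KML} and Definition \ref{KRdef} below). The members of this family which admit a non-trivial $\mathbb{G}_a$-action are the hypersurfaces
\begin{center}
$\{x+x^dy+z^a+t^b=0\}$ \quad and \quad $\{x+(x^d+z^a)^ly+t^b=0\}$,
\end{center}
said to be of the first and of the second kind. All the others are of the third kind. The best-known source of examples is the family
\begin{center}
$Y(d,m,a,b):=\{x+x^dy^m+z^a+t^b=0\}\subset\A^4$,
\end{center}
where $d,a,b\geq2$, the positive integers $m,a,b$ are pairwise coprime and $\gcd(m,d-1)=1$.

M. Koras and P. Russell asked whether vector bundles over their threefolds are trivial (cf. \cite[Question 7.12]{KR}). This was proven for the first kind by M. P. Murthy \cite{M}, and for the second kind by M. Hoyois, A. Krishna and P. A. {\O}stv{\ae}r, who also showed that both kinds are stably $\A^1$-contractible \cite{HKO}. T. Syed proved that the Chow groups of $Y(d,m,a,b)$ vanish in positive codimension, so that its vector bundles are trivial, and he obtained the same vanishing for Chow-Witt groups when $m$ is odd (cf. \cite[Theorems 2 and 3]{Sy}). H. Liu and B. Roy then proved the statements on Chow groups and vector bundles for all Koras-Russell threefolds \cite{LR}.

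The strongest statement of this type is $\A^1$-contractibility, which trivializes every invariant represented in the unstable motivic homotopy category. A. Dubouloz and J. Fasel established it for the first kind (cf. \cite[Theorem 1]{DF}). This leads to the following question.

\medskip\noindent\textbf{Question 1.} Which Koras-Russell threefolds are $\A^1$-contractible?\medskip

There is one known obstruction. An $\A^1$-connected smooth variety has logarithmic Kodaira dimension $\kb=-\infty$ (cf. \cite{CR} and the introduction of \cite{LR}), and many Koras-Russell threefolds have $\kb\geq0$ (cf. \cite[Proposition 6.5]{KR}). We show that there is no other obstruction (cf. Theorem \ref{Main} and Corollary \ref{Family}).

\medskip\noindent\textbf{Theorem 2.} For every Koras-Russell threefold $Y$ one has
\begin{center}
$Y$ is $\A^1$-contractible $\iff$ $Y$ is $\A^1$-connected $\iff$ $\kb(Y)=-\infty$.
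\end{center}
The threefold $Y(d,m,a,b)$ has these properties if and only if
\[
\frac1a+\frac1b+\frac1{\min(d,m)}>1 .
\]

Explicitly, for $a<b$ the threefold $Y(d,m,a,b)$ is $\A^1$-contractible exactly when $m=1$, or $\{m,a,b\}=\{2,3,5\}$, or $(d,a,b)$ is one of
\begin{center}
$(2,2,b),\ (2,3,4),\ (2,3,5),\ (3,2,3),\ (3,2,5),\ (4,2,3),\ (5,2,3)$.
\end{center}
Theorem \ref{Main} contains the corresponding list for all Koras-Russell threefolds.

Our methods also strengthen the known triviality results when $\kb\geq0$. The theorems of \cite{Sy} and \cite{LR} on vector bundles are the case $G=GL_n$ of the next statement, whose proof uses \cite{LR} (cf. Theorem \ref{Torsors}). Torsors are only assumed to be \'etale locally trivial.

\medskip\noindent\textbf{Theorem 3.} Let $Y$ be any Koras-Russell threefold and let $G$ be any linear algebraic group. Then every $G$-torsor over $Y$ is trivial.\medskip

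For the family considered in \cite{Sy} we obtain the following (cf. Theorem \ref{Negligible} and Corollary \ref{Family}).

\medskip\noindent\textbf{Theorem 4.} Every morphism from $Y(d,m,a,b)$ to a pointed $\A^1$-connected motivic space is null-homotopic. In particular, the Chow-Witt groups of $Y(d,m,a,b)$ vanish in positive codimension, whatever the parity of $m$.\medskip

The main step in the proof of Theorem 2 is $\A^1$-connectedness. If $\kb(Y)=-\infty$, we find a rational surface in $Y$ whose $\Gm$-translates connect the generic point to the origin, but only over a finite extension of the function field. To remove this extension we prove a rigidity statement for non-archimedean discs (Proposition \ref{Discs}) and combine it with a weak approximation theorem of Z. Tian and H. R. Zong. We work over $\C$; Remark \ref{Field} extends the results to all algebraically closed fields of characteristic $0$.

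\section{Preliminaries}

We first recall the equations of the Koras-Russell threefolds (cf. \cite[Theorem 4.1]{KR}, \cite{KML}, \cite[Section 2]{HKO}).

\begin{Def}\label{KRdef}
Consider the following data:
\begin{itemize}
\item pairwise coprime positive integers $p,q,r$ with $p\geq q$, and the action of $\mu_r$ on $\A^2=\Spec\C[\xi,\zeta]$ for which $\xi,\zeta$ have weights $q,p$;
\item a semi-invariant polynomial $f(\xi,\zeta)$ with $\{f=0\}\cong\A^1$ and $f(0,0)=0$, such that $f(\xi,0)$ has degree $\geq2$ and only simple roots;
\item pairwise coprime integers $m\geq1$ and $a,b\geq2$ with $\gcd(m,r)=\gcd(a,p)=\gcd(b,q)=1$.
\end{itemize}
Define a polynomial $F$ by $F(\xi,s^r,\zeta)=s^{-q}f(s^q\xi,s^p\zeta)$. The associated Koras-Russell threefold is $Y=\{t^b+F(x,y^m,z^a)=0\}\subset\A^4$.
\end{Def}

The group $\Gm$ acts on $Y$ with weights $mqab,-rab,mpb,mqa$ on $x,y,z,t$. It fixes the origin $o$ and acts freely where $yzt\neq0$. The threefold $Y$ contains the $y$-axis, and its divisor $\{y=0\}$ is an affine plane with coordinates $z,t$. On $U:=\{y\neq0\}\subset Y$, adjoin $s$ with $s^r=y^m$ and put
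\begin{equation}\label{xizeta}
\xi=s^qx,\qquad \zeta=s^pz^a,\qquad\text{so that}\qquad f(\xi,\zeta)=-s^qt^b .
\end{equation}
This defines a morphism $\varpi:U\to Q:=\A^2/\mu_r$. It is the geometric quotient by $\Gm$, as one sees from $U/\mu_{ab}=\Spec\C[x,y^{\pm1},z^a]$. The divisors $\{z=0\}$ and $\{t=0\}$ of $U$ are smooth. They lie over the curves $\{\zeta=0\}/\mu_r$ and $\{f=0\}/\mu_r$, both isomorphic to $\A^1$.

Two special forms of the equation will be important. The first is
\begin{equation}\tag{S}
t^b+x+y(z^a+x^d)^l=0,\qquad d,l\geq2,\quad \gcd(a,bd)=1 .
\end{equation}
The second comes from $f=\zeta+\xi R(\xi^r)$, where the non-constant polynomial $R$ has simple, non-zero roots:
\begin{equation}\tag{T}
t^b+y^Ez^a+xR(x^ry^{mq})=0,\qquad E=m(p-q)/r .
\end{equation}
For (T) we put $d:=1+r\deg R$ and $D:=mq\deg R$. The threefold $Y(d,m,a,b)$ has the form (T) with $p=q=1$, $r=d-1$, $E=0$ and $D=m$.

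A motivic space is an $\A^1$-invariant Nisnevich sheaf of spaces on smooth $\C$-schemes. Schemes and their quotients are regarded as motivic spaces via motivic localization \cite{MV}. Motivic spaces are evaluated on smooth schemes over an arbitrary field $L\supset\C$ by passing to filtered colimits. A \emph{point} of a variety $X$ is an element of $X(L)$ for some such field $L$.

\begin{Def}
Let $\alpha:X\to\X$ be a morphism from a smooth variety to a pointed motivic space. Two $L$-points of $X$ are \emph{equivalent} if they have the same image in $\pi_0(\X(L))$. A point is \emph{null} if its image is the class of the base point.

A smooth variety is \emph{negligible} if every morphism from it to a pointed connected motivic space is null-homotopic.
\end{Def}

We now list the results from the literature that we use.

\begin{Thm}[{\cite[Lemma 6.1.3]{Mo1}, \cite[Chapters 3, 5, 7]{Mo2}}]\label{Morel}\mbox{}
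\begin{itemize}
\item[(a)] A motivic space $\X$ is connected if $\X(L)$ is connected for all finitely generated fields $L/\C$. In particular, a pointed smooth variety is $\A^1$-connected if all its points are null for the identity morphism.
\item[(b)] There is an exact sequence $1\to\KMW_2\to\pi_1^{\A^1}(\PP^1)\to\Gm\to1$. Over fields in which $-1$ is a square one has $[u^j]=j[u]$ in $\KMW_1$.
\item[(c)] Let $X$ be a smooth threefold and $\mathbf M$ a strictly $\A^1$-invariant sheaf. Then $H^3(X,\mathbf M)$ is generated by the images of the groups $H^3_x(X,\mathbf M)$ for closed points $x$, and $H^3_x(X,\mathbf M)\cong\mathrm{Hom}(\KMW_3,\mathbf M)$ naturally in $\mathbf M$.
\end{itemize}
\end{Thm}

\begin{Thm}[{\cite[Theorem 1]{DF}}]\label{DFthm}
For coprime $a,b\geq2$, the threefold $\{x+x^2y+z^a+t^b=0\}$ is $\A^1$-contractible.
\end{Thm}

\begin{Thm}[{\cite[Theorem 1.6]{TZ}}]\label{WA}
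Let $X$ be a smooth projective variety over $\C(s)$ which, over a finite extension, becomes isomorphic to the base change of a rationally connected complex variety. Then $X$ satisfies weak approximation at every finite set of places of $\C(s)$.
\end{Thm}

The next two theorems are needed only for Theorem 3.

\begin{Thm}[{\cite{LR}}]\label{LRthm}
If $Y$ is a Koras-Russell threefold, then $CH^i(Y)=0$ for $i=1,2,3$ and all vector bundles over $Y$ are trivial.
\end{Thm}

\begin{Thm}\label{Gfacts}
Let $G$ be a connected reductive group over $\C$.
\begin{itemize}
\item[(a)] The Nisnevich sheafification $\mathcal H^1(G)$ of $H^1_{\text{\'et}}(-,G)$ is $\A^1$-invariant \cite{EKW}.
\item[(b)] All $G$-torsors over $\C(s)$ are trivial \cite[Theorem 1.9]{St}.
\item[(c)] A generically trivial $G$-torsor over a smooth variety is Zariski locally trivial \cite{CTO}.
\item[(d)] For smooth affine $X$ one has $H^1_{Nis}(X,G)=[X,B_{Nis}G]_{\A^1}$ \cite{AHW}.
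\item[(e)] If $G$ is semisimple and simply connected, then $G$ is $\A^1$-connected and $\pi_1^{\A^1}(G)$ is a finite product of copies of $\mathbf K_2^M$ and $\KMW_2$ \cite{MS}.
\end{itemize}
\end{Thm}

We end this section with two essentially known lemmas, and include their proofs for completeness. In the first one, part (a) is a form of the ghost homotopies of \cite{BHS}, and part (b) goes back to \cite[Section 6.1]{Mo1}. For $\gamma\in X(L(s))$ and a place $\p$ of $L(s)/L$, we write $\gamma_\p$ for the induced point over the completion of $L(s)$ at $\p$.

\begin{Lem}\label{Gluing}
Let $\alpha:X\to\X$ be a morphism from a smooth affine variety to a pointed motivic space.
\begin{itemize}
\item[(a)] Let $\gamma\in X(L(s))$, and assume that $\gamma_\p$ is null for every pole $\p\in\A^1_L$ of $\gamma$. Then the values of $\gamma$ at the $L$-rational points of $\A^1_L$ where it is regular are all equivalent. If moreover $\gamma_\p$ is null for some $L$-rational $\p\in\A^1_L$, then $\gamma$ is null.
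\item[(b)] If the generic point of a smooth irreducible subvariety $Z\subset X$ is null, then all points of $Z$ are null.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Let $\Sigma\subset\A^1_L$ be a finite set containing the poles, such that $\gamma_\p$ is null for all $\p\in\Sigma$. Fix $\p\in\Sigma$ and let $K^h$ be the henselization of $L(s)$ at $\p$. A null-homotopy of $\gamma_\p$ is defined over a smooth $K^h$-subalgebra of the completion. This algebra has a $K^h$-point by Hensel's lemma. Hence $\gamma$ is null over $K^h$, and therefore on a punctured Nisnevich neighborhood of $\p$.

By Nisnevich descent we can glue $\alpha\gamma$ on $\A^1_L\setminus\Sigma$ to the constant maps on these neighborhoods. We get a morphism $\A^1_L\to\X$ which is null at the points of $\Sigma$. It is homotopic to a constant by $\A^1$-invariance, and both claims follow.

(b) The morphism $\alpha$ is null on a dense open subset $Z'\subset Z$. Let $\eta\in Z(L)$. A general smooth curve through $\eta$ gives a Nisnevich neighborhood $N$ of $0\in\A^1_L$ and a morphism $N\to Z$ sending $0$ to $\eta$ and the rest of $N$ to $Z'$. Gluing it to the constant map on $\A^1_L\setminus0$ shows that $\eta$ is null.
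\end{proof}

\begin{Lem}\label{Kodaira}
An $\A^1$-connected smooth variety $X$ of positive dimension has $\kb(X)=-\infty$.
\end{Lem}

\begin{proof}
For a connected smooth scheme $T$, let $\mathcal F(T)$ be the set of morphisms $T\to X$ with all non-dominant ones identified. This defines a Nisnevich sheaf $\mathcal F$ with a morphism $X\to\mathcal F$.

Suppose that $\kb(X)\geq0$. Then every dominant morphism $T\times\A^1\to X$ factors through $T$. Otherwise, cutting down $T$ would give a generically finite dominant morphism $T'\times\A^1\to X$, although $\kb(T'\times\A^1)=-\infty$. So $\mathcal F$ is $\A^1$-invariant. It separates the generic point of $X$ from the constant points, hence $X$ is not $\A^1$-connected.
\end{proof}

\section{Results}

Throughout this section, $Y$ is a Koras-Russell threefold with the notation of Definition \ref{KRdef}. We first determine the equation of $Y$ when $\kb(Y)=-\infty$. We then show that these threefolds are negligible and $\A^1$-connected.

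\begin{Lem}\label{Chain}
There are semi-invariant polynomials $f_0=\zeta,f_1,\dots,f_n=f$ vanishing at the origin, with $n\geq2$, such that $\C[f_i,f_{i+1}]=\C[\xi,\zeta]$ for all $i<n$ and
\[
f_{i+1}\in\C^\times f_{i-1}+P_i(f_i),\qquad d_i:=\deg P_i\geq2,\qquad 0<i<n ,
\]
for polynomials $P_i$. All monomials of $P_i(f_i)$ have the same $\mu_r$-weight as $f_{i-1}$ and $f_{i+1}$. After a homogeneous change of the coordinate $x$ one may assume $f_1=\xi$.
\end{Lem}

\begin{proof}
Call two semi-invariant polynomials vanishing at the origin adjacent if they generate $\C[\xi,\zeta]$. By the Abhyankar-Moh-Suzuki theorem we have $\C[\xi,\zeta]=\C[f,g]$ for some $g$ with $g(0,0)=0$. The group $\mu_r$ preserves $\C g+\C[f]$, so we may take $g$ semi-invariant.

By the Jung-van der Kulk theorem, if adjacent polynomials are not both linear, then the leading form of one of them is proportional to a power of the leading form of the other. Subtracting a multiple of this power lowers the degree and preserves semi-invariance. So a chain of adjacent polynomials joins $f$ to a pair of linear forms, and hence to $\zeta$.

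Take a shortest such chain. Any chain satisfies the displayed relation for some polynomials $P_i$, and minimality forces $\deg P_i\geq2$. The claim on weights follows by comparing monomials in $f_{i-1},f_i$. Finally $f_1\in\C^\times\xi+\zeta\C[\zeta]$. This shows $n\geq2$, and since $p\geq q$ the substitution $\xi\mapsto f_1$ lifts to a triangular automorphism of $\A^4$.
\end{proof}

The next proposition refines the estimates in \cite[Section 6]{KR}.

\begin{Prop}\label{List}
Assume $\kb(Y)=-\infty$. Then $Y$ has the form (S) or (T) in suitable homogeneous coordinates. If $Y$ has the form (T), then
\begin{equation}\tag{$\dagger$}
\frac1a+\frac1b+\frac1d>1\qquad\text{or}\qquad
\left\{\begin{array}{l}
E(1-\frac1b)+(D-E)(1-\frac1a-\frac1b)<1\ \text{ and}\\[3pt]
D(1-\frac1b)+(E-D)(1-\frac1d-\frac1b)<1 .
\end{array}\right.
\end{equation}
\end{Prop}

\begin{proof}
Call a rational $N$-canonical form logarithmic if it has a pole of order at most $N$ along every prime divisor on every smooth birational model. This property is preserved and reflected by finite extensions of the function field. It holds for $d\log g_1\wedge d\log g_2$ on a surface, and it is preserved by wedging with $(d\log y)^N$ for a new variable $y$. A smooth variety carrying a non-zero regular logarithmic pluricanonical form has $\kb\geq0$. Below, a form with rational exponents stands for a sufficiently divisible tensor power of it.

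\emph{Step 1: forms with simple poles at infinity.} Put $\Omega=d\xi\wedge d\zeta$ and, for $0\leq i<j\leq n$,
\[
\theta_{ij}=\frac{\prod_{i<l<j}f_l^{d_l-1}}{f_if_j}\,\Omega .
\]
The form $\theta_{i,i+1}$ is a constant multiple of $d\log f_i\wedge d\log f_{i+1}$, and for $j\geq i+2$ we have
\begin{equation}\label{thetarec}
\theta_{ij}=\frac{f_{i+1}^{d_{i+1}}}{f_i}\,\theta_{i+1,j}=\frac{f_{j-1}^{d_{j-1}}}{f_j}\,\theta_{i,j-1}.
\end{equation}
In particular, all $\theta_{ij}$ are $\mu_r$-invariant.

We claim that $\theta_{ij}$ has at most a simple pole along every divisor without center on $\A^2$. Let $\delta_l\in\Z$ be the order of the pole of $f_l$ along such a divisor. Then $\max(\delta_l,\delta_{l+1})>0$ for all $l$. We use induction on $j-i$. If $\delta_i\geq d_{i+1}\delta_{i+1}$, the first equality in \eqref{thetarec} gives the claim. Otherwise $\delta_{i+1}>0$, and the relations of Lemma \ref{Chain} give successively $\delta_{l+1}=d_l\delta_l$ for $l=i+1,\dots,j-1$. Then the second equality in \eqref{thetarec} gives the claim.

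\emph{Step 2: forms on $Y$.} Let $\Theta=\prod f_i^{c_i}\,\Omega$ be a weighted geometric mean of some of the $\theta_{ij}$, and suppose that
\begin{equation}\label{cond}
c_0\geq\tfrac1a-1,\qquad c_n\geq\tfrac1b-1,\qquad c_i\geq0\ \text{ for }0<i<n .
\end{equation}
The curve $\{f_0f_n=0\}$ has simple normal crossings, so $\Theta$ is logarithmic by Step 1.

Give $\xi,\zeta$ the weights $q,p$, and let $\nu_i>0$ be the least weight of a monomial of $f_i$. Thus $\nu_0=p$ and $\nu_1=\nu_n=q$. Under \eqref{xizeta} we have $f_i=s^{\nu_i}F_i$ with $F_i$ regular on $Y$. Let $\omega=t^{1-b}dx\wedge dy\wedge dz$ be the volume form of $Y$, and put $\nu(\Theta)=p+q+\sum c_i\nu_i$. Up to a constant,
\[
\Theta\wedge d\log y=y^{m\nu(\Theta)/r-1}\,z^{a-1+ac_0}\,t^{b-1+bc_n}\prod_{0<i<n}F_i^{c_i}\;\omega .
\]
This form is logarithmic. Since $\kb(Y)=-\infty$, it is not regular, and so
\begin{equation}\label{key}
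m\,\nu(\Theta)<r .
\end{equation}

\emph{Step 3: the case $n\geq3$.} The form $\Theta=\theta_{0,n-1}^{1/2}\theta_{1,n}^{1/2}$ satisfies \eqref{cond}, and
\[
2\nu(\Theta)=p+(d_1-1)q+2\sum_{1<l<n-1}(d_l-1)\nu_l+(d_{n-1}-2)\nu_{n-1}.
\]
This number is positive. It is divisible by $r$ because $\Theta^2$ is $\mu_r$-invariant. So \eqref{key} forces $m=1$ and $2\nu(\Theta)=r$.

By Lemma \ref{Chain} we have $d_1q\equiv p\equiv\nu_2$ and $d_2p\equiv q$ modulo $r$. As $|d_1q-p|<p+(d_1-1)q\leq r$, we get $p=d_1q$, that is, $q=1$ and $p=d_1$. Since $p<r$, it follows that $\nu_2\geq p$. Hence $r\geq d_2p-1$, with strict inequality if $n\geq4$. But $r$ divides $d_2p-1$. Therefore $n=3$ and $r=d_1d_2-1$. The condition on weights now forces $P_1$ and $P_2$ to be monomials. After rescaling the coordinates, $Y$ has the form (S) with $d=d_1$ and $l=d_2$.

\emph{Step 4: the case $n=2$.} After rescaling, $Y$ has the form (T). Conversely, for the form (T) we may use the chain $\zeta,\xi,f$, with $d_1=d$. Let $\Theta=\theta_{12}^{\epsilon_0}\theta_{02}^{\epsilon_1}\theta_{01}^{1/b}$ with $\epsilon_0+\epsilon_1=1-\frac1b$. Then \eqref{cond} holds if $\epsilon_0\geq\frac1a$ and $\epsilon_1\geq\frac1d$, and
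\[
m\,\nu(\Theta)/r=m\bigl(\epsilon_0(p-q)+\epsilon_1(d-1)q\bigr)/r=\epsilon_0E+\epsilon_1D .
\]
If $\frac1a+\frac1b+\frac1d\leq1$, both choices $\epsilon_0=\frac1a$ and $\epsilon_1=\frac1d$ are allowed. For them, \eqref{key} gives the two inequalities on the right of ($\dagger$).
\end{proof}

\begin{Lem}\label{Slice}
Assume that $Y$ has the form (S), or the form (T) with ($\dagger$). Then there is $h\in\{x,y,z\}$ such that
\begin{itemize}
\item[(i)] the surface $S=\{h=1\}\subset Y$ is smooth and meets the plane $\{y=0\}$ or the $y$-axis;
\item[(ii)] the morphism $h:Y\to\A^1$ is smooth at some point of $\{h=0\}$;
\item[(iii)] there is a birational morphism $\A^2\to S$.
\end{itemize}
\end{Lem}

\begin{proof}
We will use $h=x$ only for the form (T). The surface $S$ is smooth because all non-zero fibers of $h$ are isomorphic, and the rest of (i) and (ii) is clear from the equations. We first choose $h$ so that $S$ is isomorphic to a surface of one of the following types:
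\begin{itemize}
\item[(A)] $g(u)v+P(u)+w^b=0$, with $g\neq0$ and $P$ coprime;
\item[(B)] $P_1(u)+P_2(v)+P_3(w)=0$, with non-constant $P_i$ and $\sum1/\deg P_i>1$;
\item[(C)] $w^2+u^3v+P(v)+cu=0$, with $\deg P=3$ and $c\in\C$.
\end{itemize}
For (S), the choice $h=z$ gives type (A). For (T) with $\frac1a+\frac1b+\frac1d>1$, the choice $h=y$ gives type (B). In the remaining case, both $1-\frac1a-\frac1b$ and $1-\frac1d-\frac1b$ are positive, so ($\dagger$) implies $\min(D,E)\leq1$. If $E=0$, then $\frac1a+\frac1b+\frac1D>1$, and $h=x$ gives type (B).

If $E=1$, we take $h=x$ and put $(j,l)=(a,D)$. If $E>D=1$, we take $h=z$ and put $(j,l)=(d,E)$. In both cases $S$ has an equation $t^b+u^jy+P(y)+cu=0$ with $\deg P=l$, and
\[
\tfrac1j+\tfrac1b<1,\qquad (l-1)\bigl(1-\tfrac1j-\tfrac1b\bigr)<\tfrac1b .
\]
If $l=1$, then $h=x$, $c=0$ and $P(0)\neq0$, so $S$ has type (A). If $l=2$, completing the square in $y$ gives type (B) with degrees $2j,2,b$. If $l\geq3$, the inequalities force $(j,l,b)=(3,3,2)$, which is type (C).

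It remains to prove (iii) for smooth surfaces of these types. For (A), choose a polynomial $w_0(u)$ with $w_0^b\equiv-P \bmod g$. Substituting $w=w_0+gw'$ makes $v$ a polynomial in $u,w'$. For (B), the case of a linear $P_i$ is trivial. If two of the $P_i$ are quadratic, then $S\cong\{uv=P(w)\}$, and we substitute $w=w_0+uw'$ for a root $w_0$ of $P$.

We are left with (C) and with $w^2=P_1(u)+P_2(v)$, where $\deg P_1=3$ and $\deg P_2\in\{3,4,5\}$. Homogenize with a variable $s$ of weight $1$. The closure $\overline S$ and the boundary $\Delta=\overline S\cap\{s=0\}$ are as follows.
\begin{center}
\begin{tabular}{l|c|c|l}
case & weights of $u,v,w$ & degree & $\Delta$\\ \hline
$\deg P_2=3$ & $1,1,1$ & $3$ & three concurrent lines\\
$\deg P_2=4$ & $1,1,2$ & $4$ & two tangent smooth curves\\
(C) & $1,1,2$ & $4$ & irreducible with a cusp\\
$\deg P_2=5$ & $2,1,3$ & $6$ & irreducible with a cusp
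\end{tabular}
\end{center}
In each case $\overline S$ avoids the singular points of the ambient space, and the $s$-derivative of its equation does not vanish at the unique singular point of $\Delta$. So $\overline S$ is a smooth del Pezzo surface, of degree $3,2,2,1$ respectively, and $\Delta$ is anticanonical.

There is a blow-down $\overline S\to\PP^2$ which contracts no component of $\Delta$. In the first two cases this holds because the Weyl group acts transitively on tritangent trios, respectively on $(-1)$-curves. Each exceptional curve meets $\Delta$ once and transversally. Hence $\Delta$ maps isomorphically onto a plane cubic, which consists of three concurrent lines, or of a conic and a tangent line, or is cuspidal. The blown-up points are smooth points of this cubic, and a comparison of self-intersections shows that each component contains one of them.

Remove from $\PP^2$ a line of the cubic, or its cuspidal tangent. In suitable polynomial coordinates $u',v'$ of the remaining affine plane, the cubic is $\{g(u')=0\}$ with $g$ squarefree, and all points of $\{g(u')=v'=0\}$ are blown up. The morphism $(u',v')\mapsto(u',g(u')v')$ therefore lifts to a birational morphism $\A^2\to\overline S\setminus\Delta=S$.
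\end{proof}

We now turn to morphisms from $Y$ to connected motivic spaces.

\begin{Lem}\label{Knot}\mbox{}
\begin{itemize}
\item[(a)] If $T$ is negligible and $C\subset\A^1$ is open and non-empty, then $T\times C$ is negligible.
\item[(b)] For pairwise coprime positive integers $a,b,n$, the surface $W=\{z^a+t^b=\sigma^n\}\subset\A^2\times\Gm$ is negligible.
\end{itemize}
\end{Lem}

\begin{proof}
Let $\X$ be a pointed connected motivic space.

(a) A morphism $C_L\to\X$ is null on a dense open subset. So it extends to $\A^1_L$ by Zariski descent, and hence it is null. By Theorem \ref{Morel}(a) the internal mapping space $\X^C$ is connected. Thus every morphism $T\to\X^C$ is null.

(b) Put $\Gamma(T)=\pi_1\Map(T,\X)$, based at the constant map, and $H=\Gamma(\Gm)$. Let $\psi_j:H\to H$ be induced by the $j$th power map. We first show that
\begin{equation}\label{psi}
H=\psi_a(H)\,\psi_b(H).
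\end{equation}
The group $H$ is the semidirect product of $H_*=[S^1\wedge\Gm,\X]_*$ and $\Gamma(\Spec\C)$, and each $\psi_j$ fixes the second factor. So it suffices to treat $H_*$, and by naturality we may take $\X=S^1\wedge\Gm\simeq\PP^1$. By Theorem \ref{Morel}(b), $H_*$ is then an extension of $\Z$ by $\KMW_1(\C)$, and $\psi_j$ is multiplication by $j$ on both groups. Write $1=ai+bj$. Every $g\in H_*$ equals $\psi_a(g^i)\,c\,\psi_b(g^j)$ for some $c\in\KMW_1(\C)$, and $c=\psi_a(c^i)\psi_b(c^j)$. This proves \eqref{psi}.

Give $z,t,\sigma$ the weights $bn,an,ab$, and choose a Laurent monomial $\lambda$ of weight $1$. Together with $v_0=z^a\sigma^{-n}$ and $v_1=t^b\sigma^{-n}$, it forms a basis of the characters of the torus $\mathbb T=\{zt\neq0\}\subset\A^2\times\Gm$. Hence
\[
W^\circ:=W\cap\mathbb T=\{v_0+v_1=1\}\cong\Gm\times(\A^1\setminus\{0,1\})
\]
is negligible by (a). Let $T_0=\{v_1=1\}$ and $T_1=\{v_0=1\}$ in $\mathbb T$. Their intersection is $\Gm$ with coordinate $\lambda$.

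Choose a monomial $\tau$ of weight $a$ such that $\tau,v_1$ generate the group of monomials in $t,\sigma$. Multiplying $z$ and $\tau$ by powers of $v_1$, we obtain monomials $z_0,\tau_0$ in $\lambda,v_0$ with
\[
\C[z,t^{\pm1},\sigma^{\pm1}]=\C[z_0,\tau_0^{\pm1},v_1^{\pm1}],\qquad v_0=z_0^a\tau_0^{-bn}.
\]
Let $X_0=\Spec\C[z_0,\tau_0^{\pm1}]$, and identify $T_0$ with $\{z_0\neq0\}\subset X_0$. The open subset $W_0=\{t\neq0\}$ of $W$ is the graph of $v_1=1-v_0$ in $X_0\times\Gm$. By excision, $W_0/W^\circ\simeq X_0/T_0$. Moreover, the two morphisms
\begin{equation}\label{two}
W_0/W^\circ\to(X_0\times\Gm)/\mathbb T\qquad\text{and}\qquad X_0/T_0\xrightarrow{\,v_1=1\,}(X_0\times\Gm)/\mathbb T
\end{equation}
are homotopic. Indeed, $v_1=1-\epsilon v_0$ with $\epsilon\in\A^1$ is a homotopy defined on a neighborhood of $\{z_0=0\}\times\A^1$. Note that $\tau_0=\lambda^a$ on $T_0\cap T_1$. Exchanging the roles of $z$ and $t$ gives $W_1$, $X_1$ and $\tau_1$, with $\tau_1=\lambda^b$ on $T_0\cap T_1$.

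Let $\Phi_i=[W_i/W^\circ,\X]_*$, with base point $e_i$. We have $W/W^\circ=W_0/W^\circ\vee W_1/W^\circ$, and $W^\circ$ is negligible. So $\pi_0\Map(W,\X)$ is the set of $\Gamma(W^\circ)$-orbits on $\Phi_0\times\Phi_1$.

Since $X_i$ is negligible, every element of $\Phi_0\times\Phi_1$ has the form $(g_0e_0,g_1e_1)$ with $g_i\in\Gamma(T_i)$. We may multiply $g_i$ on the right by elements of $\Gamma(X_i)=\tau_i^*H$. By \eqref{psi} we can thus arrange that $g_0$ and $g_1$ restrict to the same element $g\in H$ on $T_0\cap T_1$. Then
\[
\varphi=g_0(\lambda,v_0)\,g(\lambda)^{-1}\,g_1(\lambda,v_1)\in\Gamma(\mathbb T)
\]
restricts to $g_i$ on $T_i$. The homotopy \eqref{two} and its analogue for $W_1$ give $\varphi|_{W^\circ}\cdot e_i=g_ie_i$ for $i=0,1$. So there is only one orbit.
\end{proof}

As in the cohomological computations of \cite{HKO}, the next proof cuts $Y$ along cylinders over cuspidal curves.

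\begin{Thm}\label{Negligible}
If $Y$ has the form (S) or (T), then $Y$ is negligible.
\end{Thm}

\begin{proof}
For a regular function $g$ on a smooth variety $T$, write $T_g=\{g\neq0\}$. Call $g$ \emph{simple} if it induces an equivalence $T/T_g\to\A^1/\Gm$. We make two observations.

(1) Let $g$ be pulled back along a morphism $T\to A$ which induces an equivalence $T/T_g\to A/A_g$. If $T_g$ and $A$ are negligible, then so is $T$. Indeed, a morphism from $T$ to a connected space factors through $T/T_g$, hence through $A$. For simple $g$ this applies with $A=\A^1$.

(2) Let $e:T\to T'$ be a morphism and $g,g'$ functions with $e^*g'=g(1+gu)$ for some function $u$. Assume that $e$ is \'etale along $\{g=0\}$ and maps it isomorphically onto $\{g'=0\}$. Then $g$ is simple if and only if $g'$ is. This follows from Nisnevich excision and the homotopy $g(1+\epsilon gu)$, used on the open set where $1+\epsilon gu\neq0$.

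On $X=\{x+x^2y+z^a+t^b=0\}$ the function $-x$ is simple, by Theorem \ref{DFthm} and because $X_x\cong\Gm\times\A^2$. Applying (2) to $(y,z,t):X\to\A^3$, we see that
\begin{equation}\label{cusp}
z^a+t^b\text{ is simple on }\A^2\text{ for all coprime }a,b\geq2 .
\end{equation}

Let $Y$ have the form (S), and put $g=z^a+x^d$. Then $z^a+(-t^b)^d\equiv g \bmod g^2$. So $g$ is simple, by \eqref{cusp} and by (2) applied to $(y,z,t):Y\to\A^3$. Furthermore, $Y_g\cong\{(x,z):z^a+x^d\neq0\}\times\A^1$ is negligible by Lemma \ref{Knot}. By (1), $Y$ is negligible.

Now let $Y$ have the form (T). The function $y$ is simple by homotopy purity, so it suffices to show that $U=Y_y$ is negligible. Choose $i,j>0$ with $E+ai=bj$, and put $z=y^iz'$, $t=y^jt'$ and $u=x^ry^{mq}$. With $A=\Spec\C[x,y^{\pm1}]$ we get
\[
U=\{z'^a+t'^b=g\}\subset\A^2\times A,\qquad g=-y^{-bj}xR(u).
\]
Give $x,y$ the weights $mq,-r$, and let $\sigma$ be a Laurent monomial in $x,y$ of weight $1$. Then $\sigma,u$ identify $A_g$ with $\Gm\times C$, where $C=\{uR(u)\neq0\}$. We have $g=\sigma^ng_0$ for a unit $g_0$ on $C$, where
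\[
n=mq+rbj=mp+rai
\]
is prime to $ab$. Thus $g_0$ is the product of an $n$th power and an $(ab)$th power of units. Rescaling $\sigma,z',t'$ gives $U_g\cong W\times C$, which is negligible by Lemma \ref{Knot}.

The zero scheme of $g$ in $A$ is a disjoint union of copies of $\Gm$, each with coordinate $y$ or $\sigma$. Together with $g$, this coordinate makes a Zariski neighborhood of the component into a Nisnevich neighborhood of $0\times\Gm$ in $\A^1\times\Gm$. By excision, $U/U_g\to A/A_g$ is a wedge of copies of the equivalence given by \eqref{cusp}, smashed with $(\Gm)_+$. As $A$ is negligible, (1) shows that $U$ is negligible.
\end{proof}

We come to $\A^1$-connectedness. Let $K=\kappa((\pi))$ for a field $\kappa\supset\C$, with its $\pi$-adic absolute value. A \emph{disc} over $K$ in an affine variety $X$ is a point $\gamma\in X(K[[w]])$ whose coordinates have radius of convergence $>1$. Its \emph{ends} are $\gamma(0),\gamma(1)\in X(K)$. If $X$ is smooth and $\eta\in X(K)$, then by the implicit function theorem every $K$-point close enough to $\eta$ is joined to $\eta$ by a disc.

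The following proposition is an analogue of J. Koll\'ar's specialization theorem for R-equivalence \cite{Ko}. Step 2 of its proof is a non-linear patching argument in the spirit of \cite{HHK}.

\begin{Prop}\label{Discs}
Let $\alpha:X\to\X$ be a morphism from a smooth irreducible affine variety to a pointed motivic space. Assume that there is a dominant morphism $\phi:V\to X$ from an open subset of an affine space which sends all points to null points. Then the ends of every disc in $X$ are equivalent.
\end{Prop}

\begin{proof}
Let $n=\dim X$. Restricting to a general affine subspace and shrinking, we may assume that $V\subset\A^n$ and that $\phi$ is \'etale. Let $\gamma$ be a disc over $K$. We will join its ends by a rational curve which lifts to $V$ locally at each pole.

Choose $\rho>1$ smaller than the radius of convergence of $\gamma$, with $\rho\notin|\pi|^{\mathbb Q}$. Let
\[
R_0=\Bigl\{\sum_{i\in\Z}c_iw^i:\ c_i\in K,\ |c_i|\rho^i\to0\text{ as }|i|\to\infty\Bigr\},
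\]
normed by $\max|c_i|\rho^i$. Let $R_+$ and $R_-$ be the subrings of series with $i\geq0$ and $i\leq0$. Every non-zero series has a unique largest term. So $R_0$ is a complete field with residue field $\kappa$ and value group $|\pi|^\Z\rho^\Z$. By Weierstrass preparation, $R_\pm$ are principal ideal domains and the fraction field of $R_-$ is $M=K(w)R_-$. Since $R_+\cap R_-[w]=K[w]$, we obtain
\begin{equation}\label{inter}
R_+\cap M\subset K(w).
\end{equation}

We have $\gamma\in X(R_+)$, and $\gamma^*T_X$ is free. So $X_{R_+}$ has \'etale coordinates along $\gamma$. Inverting them gives a chart $\xi\mapsto\gamma_\xi$ with $\gamma_0=\gamma$. It is defined by power series in $\xi=(\xi_1,\dots,\xi_n)$ which have coefficients in $R_+$ and converge for small $\xi$. Replace $\gamma$ by $\gamma_{w(w-1)c}$ for a small general $c\in K^n$, and recenter the chart. This keeps the ends of $\gamma$ and ensures that $\gamma\in X(R_0)$ lies in the open set $\phi(V)$.

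\emph{Step 1: a rational change of variable.} The point $\gamma$ lifts to $V$ over a finite extension of $R_0$. As the residue characteristic is $0$, this extension lies in $R_0K'(w^{1/l})$ for some $l\geq1$, where $K'=\kappa'((\pi^{1/l}))$ and $\kappa'/\kappa$ is finite Galois. Choose $c\in\kappa'^\times$ with $\kappa'=\kappa(c^l)$. Then $\theta=c\pi^{1/l}$ generates the Galois extension $K'/K$, and its conjugates satisfy $|\theta_i-\theta_j|=|\theta|$ for $i\neq j$. Embed $K(w)$ into $K(s)$ by
\[
w=\chi(s)^{-l},\qquad \chi(s)=\prod_j(1-s/\theta_j)\in K[s].
\]
The rational points $s=\infty$ and $s=0$ lie over $w=0$ and $w=1$.

Let $B$ be the integral closure of $K[w]$ in $K(s)$. It is a finite free $K[w]$-module. Write $B_0,B_+,B_M$ for its base changes to $R_0,R_+,M$. Then $B_0$ is a product of finite field extensions of $R_0$. In each factor we have $|\chi(s)|=\rho^{-1/l}<1$, hence $|s-\theta_j|<|\theta|$ for some $j$. By Krasner's lemma the factor contains $K'$. It also contains the $l$th root $\chi(s)^{-1}$ of $w$. Therefore $\gamma=\phi(\beta)$ for some $\beta\in V(B_0)$.

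\emph{Step 2: patching.} Let $\phi^{-1}$ be the local analytic inverse of $\phi$ at $\beta$, and put
\[
\Psi(\xi)=\phi^{-1}(\gamma_{w(w-1)\xi})\in V(B_0)\subset B_0^n
\]
for small $\xi\in B_0^n$. Identify $B_0^n$ with $R_0^N$ by means of a $K[w]$-basis of $B^n$. Then $\Psi(0)=\beta$, and the derivative of $\Psi$ at $0$ is a matrix $J\in GL_N(R_0)$. Choose a matrix $J'$ of Laurent polynomials with $\|J^{-1}J'-1\|<1$, and consider near $0$ the map
\[
R_+^N\oplus(w^{-1}R_-)^N\to R_0^N,\qquad(\xi,\xi')\mapsto\Psi(\xi)+J'\xi' .
\]
Its derivative at $0$ is $(\xi,\xi')\mapsto J(\xi+J^{-1}J'\xi')$. This is an isomorphism of $K$-Banach spaces, because $R_0=R_+\oplus w^{-1}R_-$ isometrically. By the inverse function theorem, the image of the map contains a neighborhood of $\beta$, and hence a vector of Laurent polynomials.

So there is a small $\xi\in B_+^n$ with $\Psi(\xi)\in V(B_M)$. The point
\[
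\gamma':=\gamma_{w(w-1)\xi}=\phi(\Psi(\xi))
\]
has coordinates in $B_+\cap B_M$. By \eqref{inter}, $\gamma'\in X(K(s))$.

\emph{Step 3: the poles.} Let $\p$ be a closed point of the projective $s$-line over $K$. Then $|w(\p)|\neq\rho$. If $|w(\p)|<\rho$, then $\gamma'\in X(B_+)$ is regular at $\p$. In particular $\gamma'$ is regular at $s=\infty$ and $s=0$, and its values there are $\gamma(0)$ and $\gamma(1)$.

If $|w(\p)|>\rho$ or $w(\p)=\infty$, Taylor expansion defines a $K(w)$-embedding of $M$ into the completion of $K(s)$ at $\p$. It extends to a $K(s)$-algebra homomorphism on $B_M$. So $\gamma'_\p$ lifts to $V$ and is null. Lemma \ref{Gluing}(a), applied to $\PP^1_K\setminus\{1\}\cong\A^1_K$, shows that $\gamma(0)$ and $\gamma(1)$ are equivalent.
\end{proof}

\begin{Prop}\label{Criterion}
Let $Y$ be any Koras-Russell threefold and $\alpha:Y\to\X$ a morphism to a pointed motivic space. Assume that
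\begin{itemize}
\item[(a)] every $\C(s)$-point of $Y$ is null;
\item[(b)] the ends of every disc in $Y$ are equivalent.
\end{itemize}
Then all points of $Y$ are null.
\end{Prop}

\begin{proof}
We use the quotient $\varpi:U\to Q$ and the following claim.

\emph{Claim.} Let $K=\kappa((\pi))$ and $\eta\in U(K)$. Assume that $\varpi(\eta)\in Q(\kappa[[\pi]])$, with reduction $\bar\eta\in Q(\kappa)$. Then $\eta$ is equivalent to a $K$-point of $U$ lying over $\bar\eta$.

Write $\eta_i=\sum_jc_{ij}\pi^j$ for the coordinates of $\eta$ and $n_i$ for their weights, where $i\in\{x,y,z,t\}$. Put $\nu=\mathrm{ord}(\eta_y)/n_y$ and $N=-n_y$. For $i\neq y$, the product $\eta_i^N\eta_y^{n_i}$ is the value of an invariant function, so it is integral. Hence $\mathrm{ord}(\eta_i)\geq n_i\nu$ for all $i$. The series
\[
\gamma_i(w)=\sum_jc_{ij}\pi^jw^{N(j-n_i\nu)}
\]
are therefore power series in $w$, and they converge for $|w|^N<|\pi|^{-1}$. They arise from $\eta$ by substituting $w^N\pi$ for $\pi$ and acting by $w^{-N\nu}\in\Gm$. So they define a disc $\gamma$ in $Y$ with $\gamma(1)=\eta$, $\gamma_y(0)\neq0$ and $\varpi(\gamma(0))=\bar\eta$. The claim follows from (b).

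We now proceed by dimension. The reduced fiber of $\varpi$ over a closed point is an orbit, hence a smooth rational curve. All its points are null by (a) and Lemma \ref{Gluing}(b).

Next let $Z$ be the divisor $\{z=0\}$ or $\{t=0\}$ of $U$, and let $s$ be a coordinate on $\varpi(Z)\cong\A^1$. Over a dense open subset $C\subset\A^1$ we have $Z|_C\cong C\times\Gm$; call the second coordinate $\lambda$. Thus the generic point of $Z$ is a point $\gamma\in U(L(s))$, with $L=\C(\lambda)$, whose poles in $\A^1_L$ lie in $\A^1(\C)$. For every $\p\in\A^1(\C)$, the claim shows that $\gamma_\p$ is equivalent to a point of a closed fiber of $\varpi$. So $\gamma_\p$ is null. By Lemma \ref{Gluing}, all points of $Z$ are null.

Finally, $Q$ contains the open subset $\Spec\C[v^{\pm1},s]$, where $v=\xi^r$, $s=\zeta\xi^{-j}$ and $jq\equiv p \bmod r$. Let $C\subset\A^1_{\C(v)}$ be the open subset of the $s$-line on which $\zeta f\neq0$. Over $C$ the morphism $\varpi$ is a $\Gm$-torsor. It is trivial because $\mathrm{Pic}(C)=0$; let $\lambda$ be a trivialization. Then the generic point of $Y$ is a point $\gamma\in U(L(s))$, with $L=\C(v,\lambda)$, which is regular on $C_L$. For $\p\in\A^1_L\setminus C_L$, the claim shows that $\gamma_\p$ is equivalent to a point of $\{zt=0\}\subset U$. So $\gamma_\p$ is null. The rational point $s=0$ is one of these $\p$. By Lemma \ref{Gluing}, all points of $Y$ are null.
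\end{proof}

\begin{Thm}\label{Main}
For a Koras-Russell threefold $Y$ the following are equivalent:
\begin{itemize}
\item[(i)] $Y$ is $\A^1$-contractible;
\item[(ii)] $Y$ is $\A^1$-connected;
\item[(iii)] $\kb(Y)=-\infty$;
\item[(iv)] in suitable homogeneous coordinates, $Y$ has the form (S), or the form (T) with ($\dagger$).
\end{itemize}
\end{Thm}

\begin{proof}
Clearly (i) implies (ii). Lemma \ref{Kodaira} shows that (ii) implies (iii), and Proposition \ref{List} shows that (iii) implies (iv).

Assume (iv). It suffices to prove that $Y$ is $\A^1$-connected, for then the identity of $Y$ is null-homotopic by Theorem \ref{Negligible}. Let $\alpha$ be the identity of $Y$, with base point $o$. By Theorem \ref{Morel}(a) we only have to verify the hypotheses of Proposition \ref{Criterion}. Since $o$ is fixed, the set of null $L$-points is stable under $\Gm(L)$.

Let $h$ and $S$ be as in Lemma \ref{Slice}. By part (iii) of that lemma, the generic point of $S$ is equivalent to a $\C$-point. Lemma \ref{Gluing}(b), applied with this $\C$-point as base point, shows that all points of $S$ are equivalent to it. As $S$ meets an affine line or plane through $o$, all points of $S$ are null. So the dominant morphism $\Gm\times\A^2\to\Gm\times S\to Y$ sends all points to null points. Hypothesis (b) follows from Proposition \ref{Discs}.

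For hypothesis (a), it suffices by Lemma \ref{Gluing}(a) to show that every point $\eta\in Y(\C((\pi)))$ is null. By (b), the equivalence class of $\eta$ is $\pi$-adically open. So we may assume $h(\eta)\neq0$. Put $s=\pi^{-1}$. Acting by $\Gm$, we may further assume that $h(\eta)=s^n$ with $n\geq1$.

Let $N$ be the absolute value of the weight of $h$. The surface $S'=\{h=s^n\}\subset Y_{\C(s)}$ is the twist of $S$ by a $\mu_N$-torsor. Twisting a $\mu_N$-equivariant smooth projective compactification of the rational surface $S$, we obtain a compactification of $S'$ to which Theorem \ref{WA} applies. At the place $s=\infty$ we have the local point $\eta$ of $S'$. At the place $s=0$, Lemma \ref{Slice}(ii) provides a local point of $S'$ lying in $Y(\C[[s]])$. Approximating both, we find $\gamma\in S'(\C(s))$ which is regular at $s=0$ and such that $\gamma_\infty$ is equivalent to $\eta$.

At every place $\p\neq0,\infty$, the function $h(\gamma)=s^n$ is an $N$th power in the completion. So $\gamma_\p$ is a $\Gm$-translate of a point of $S$, and it is null. By Lemma \ref{Gluing}(a) the point $\gamma$ is null, and hence so is $\eta$.
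\end{proof}

\begin{Kor}\label{Family}
Let $Y=Y(d,m,a,b)$. Then $Y$ is $\A^1$-contractible if and only if $\frac1a+\frac1b+\frac1{\min(d,m)}>1$. In all cases $H^i_{Nis}(Y,\mathbf M)=0$ for $i>0$ and every strictly $\A^1$-invariant sheaf $\mathbf M$. In particular, $\widetilde{CH}{}^i(Y,\mathcal L)=0$ for $i>0$ and every line bundle $\mathcal L$.
\end{Kor}

\begin{proof}
Here $E=0$ and $D=m$. The two inequalities on the right of ($\dagger$) read $\frac1a+\frac1b+\frac1m>1$ and $m<d$. So ($\dagger$) is the stated condition, and the first claim follows from Proposition \ref{List} and Theorem \ref{Main}. For the second claim, apply Theorem \ref{Negligible} to the Eilenberg-Mac Lane space $K(\mathbf M,i)$. The cases $\mathbf M=\Gm$ and $\mathbf M=\KMW_i$ give the last claim.
\end{proof}

Theorems 2 and 4 are now proven. We conclude with Theorem 3.

\begin{Thm}\label{Torsors}
Let $Y$ be any Koras-Russell threefold and $G$ a linear algebraic group. Then every $G$-torsor $\mathcal E$ over $Y$ is trivial.
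\end{Thm}

\begin{proof}
Since $Y(\C)$ is simply connected, $\mathcal E$ reduces to the identity component of $G$. Since $Y$ is affine, torsors under unipotent groups are trivial. So we may assume that $G$ is connected and reductive.

We first show that $\mathcal E$ is generically trivial. By Theorem \ref{Gfacts}(a), $\mathcal H^1(G)$ is a motivic space. The torsor defines a morphism $\alpha:Y\to\mathcal H^1(G)$, and a point is null exactly when the fiber of $\mathcal E$ over it is trivial. Hypothesis (a) of Proposition \ref{Criterion} is Theorem \ref{Gfacts}(b).

To check hypothesis (b), embed $G$ into some $GL_N$. The vector bundle associated with $\mathcal E$ is trivial by Theorem \ref{LRthm}. So $\mathcal E$ is the pullback of the torsor $GL_N\to X:=GL_N/G$ along a morphism $Y\to X$. The variety $X$ is smooth and affine, and this torsor is trivial over all points coming from $GL_N\subset\A^{N^2}$. Hence Proposition \ref{Discs} applies to $X\to\mathcal H^1(G)$, and hypothesis (b) follows. By Proposition \ref{Criterion}, $\mathcal E$ is generically trivial. By Theorem \ref{Gfacts}(c), it is Zariski locally trivial.

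Choose a central extension $G'$ of $G$ by a torus such that the derived group of $G'$ is simply connected. Since $H^2_{Nis}(Y,\Gm)=0$, the torsor lifts to $G'$. Since $\mathrm{Pic}(Y)=0$, the lift reduces to a Nisnevich locally trivial torsor under the derived group. So we may assume that $G$ is semisimple and simply connected.

By Theorem \ref{Gfacts}(d),(e) and obstruction theory, it now suffices to show that $H^2(Y,\mathbf K^M_2)$ and $H^2(Y,\KMW_2)$ vanish, and that $H^3(Y,\mathbf M)=0$ for every strictly $\A^1$-invariant sheaf $\mathbf M$. For $i=2,3$ we have $H^i(Y,\mathbf K_i^M)=CH^i(Y)=0$ by Theorem \ref{LRthm}. As in \cite{Sy}, we use the exact sequences
\[
0\to\mathbf I^{i+1}\to\KMW_i\to\mathbf K^M_i\to0
\]
and the vanishing of $H^2(Y,\mathbf I^3)$ and $H^3(Y,\mathbf I^4)$ for smooth affine complex threefolds (cf. \cite[Propositions 5.1 and 5.2]{AF}). They give $H^i(Y,\KMW_i)=0$ for $i=2,3$. Finally, by Theorem \ref{Morel}(c), the group $H^3(Y,\mathbf M)$ is generated by images of $H^3(Y,\KMW_3)$, so it vanishes as well.
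\end{proof}

\begin{Rem}\label{Field}
Theorems 2, 3 and 4 hold over every algebraically closed field $k$ of characteristic $0$. The proofs of Lemma \ref{Kodaira}, Proposition \ref{List} and Theorem \ref{Negligible} apply without change. For the remaining statements, descend $Y$, and if necessary $G$ and $\mathcal E$, to a countable algebraically closed subfield $k_0\subset k$, and embed $k_0$ into $\C$. A null-homotopy of the identity of $Y_\C$, or a section of $\mathcal E_\C$, is defined over a smooth $k_0$-subalgebra of $\C$. Specialize it at a $k_0$-point and extend scalars to $k$.
\end{Rem}

\begin{thebibliography}{xxxxxx}
\bibitem[AF]{AF} A. Asok, J. Fasel, A cohomological classification of vector bundles on smooth affine threefolds, Duke Math. J. 163 (2014), 2561-2601
\bibitem[AHW]{AHW} A. Asok, M. Hoyois, M. Wendt, Affine representability results in $\A^1$-homotopy theory II: principal bundles and homogeneous spaces, Geom. Topol. 22 (2018), 1181-1225
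\bibitem[BHS]{BHS} C. Balwe, A. Hogadi, A. Sawant, $\A^1$-connected components of schemes, Adv. Math. 282 (2015), 335-361
\bibitem[CR]{CR} U. Choudhury, B. Roy, $\A^1$-connected components and characterisation of $\A^2$, J. Reine Angew. Math. 807 (2024), 55-80
\bibitem[CTO]{CTO} J.-L. Colliot-Th\'el\`ene, M. Ojanguren, Espaces principaux homog\`enes localement triviaux, Publ. Math. IH\'ES 75 (1992), 97-122
\bibitem[DF]{DF} A. Dubouloz, J. Fasel, Families of $\A^1$-contractible affine threefolds, Algebr. Geom. 5 (2018), 1-14
\bibitem[EKW]{EKW} E. Elmanto, G. Kulkarni, M. Wendt, $\A^1$-connected components of classifying spaces and purity for torsors, Doc. Math. 27 (2022), 2657-2689
\bibitem[HHK]{HHK} D. Harbater, J. Hartmann, D. Krashen, Applications of patching to quadratic forms and central simple algebras, Invent. Math. 178 (2009), 231-263
\bibitem[HK\O]{HKO} M. Hoyois, A. Krishna, P. A. {\O}stv{\ae}r, $\A^1$-contractibility of Koras-Russell threefolds, Algebr. Geom. 3 (2016), 407-423
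\bibitem[KML]{KML} S. Kaliman, L. Makar-Limanov, On the Russell-Koras contractible threefolds, J. Algebraic Geom. 6 (1997), 247-268
\bibitem[Ko]{Ko} J. Koll\'ar, Specialization of zero cycles, Publ. Res. Inst. Math. Sci. 40 (2004), 689-708
\bibitem[KR]{KR} M. Koras, P. Russell, Contractible threefolds and $\C^*$-actions on $\C^3$, J. Algebraic Geom. 6 (1997), 671-695
\bibitem[LR]{LR} H. Liu, B. Roy, Vector bundles on rational topologically contractible affine threefolds, preprint (2026), arXiv:2607.05444
\bibitem[M]{M} M. P. Murthy, Cancellation problem for projective modules over certain affine algebras, in: Algebra, arithmetic and geometry (Mumbai, 2000), Tata Inst. Fund. Res. Stud. Math. 16 (2002), 493-507
\bibitem[Mo1]{Mo1} F. Morel, The stable $\A^1$-connectivity theorems, K-Theory 35 (2005), 1-68
\bibitem[Mo2]{Mo2} F. Morel, $\A^1$-algebraic topology over a field, Lecture Notes in Math. 2052, Springer, 2012
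\bibitem[MS]{MS} F. Morel, A. Sawant, Cellular $\A^1$-homology and the motivic version of Matsumoto's theorem, Adv. Math. 434 (2023), 109346
\bibitem[MV]{MV} F. Morel, V. Voevodsky, $\A^1$-homotopy theory of schemes, Publ. Math. IH\'ES 90 (1999), 45-143
\bibitem[St]{St} R. Steinberg, Regular elements of semisimple algebraic groups, Publ. Math. IH\'ES 25 (1965), 49-80
\bibitem[Sy]{Sy} T. Syed, Vector bundles over certain Koras-Russell threefolds of the third kind, preprint (2026), arXiv:2603.10181
\bibitem[TZ]{TZ} Z. Tian, H. R. Zong, Weak approximation for isotrivial families, J. Reine Angew. Math. 752 (2019), 1-23; arXiv:1003.3502
\end{thebibliography}
\end{document}
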